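# Regularized Lovelock gravity and the holographic c-theorem: All branches, all dimensions and entanglement entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The holographic c-theorem for the tower of regularized Lovelock invariants is known in three bulk dimensions, for flows on which the Horndeski scalar carries no shift charge and is locked to the warp factor. We remove these three restrictions. In $d+1$ dimensions the reduced Lagrangian of the whole tower is the degree-$d$ Taylor polynomial of a single function. This gives monotonic c-functions for every $d\ge2$, arbitrary couplings, every branch of the scalar equation and any shift charge. For even $d$, their value on the locked vacuum is the coefficient of the logarithmic divergence of the on-shell action on $S^d$. For $d=2$ and generic couplings, we find the necessary and sufficient condition for this coefficient to decrease along all flows between vacua, and an exact flow along which it increases. Finally, we prove an entropic c-theorem for strips, in ordinary as well as regularized Lovelock gravity. When the entropy functional obeys the Legendre condition, the entropic c-function is monotonic on all locked flows if and only if the generating function of the couplings is convex.

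## 1 Introduction

Renormalization group flows are irreversible. In two dimensions this is Zamolodchikov's c-theorem [1]. In holography a flow is a domain wall, and irreversibility follows from the null energy condition (NEC) [2]. Higher-curvature theories test how general this mechanism is, and it is known to survive in quasi-topological and Lovelock gravity [3,4].

The Lovelock densities [5],

$$
\mathcal L_n=2^{-n}\,\delta^{\mu_1\nu_1\cdots\mu_n\nu_n}_{\rho_1\sigma_1\cdots\rho_n\sigma_n}R^{\rho_1\sigma_1}{}_{\mu_1\nu_1}\cdots R^{\rho_n\sigma_n}{}_{\mu_n\nu_n},\tag{1.1}
$$

are dynamical in $d+1$ dimensions only for $2n\le d$. The others can be regularized by a Kaluza-Klein reduction [6,7] or by a conformal transformation [8]. The outcome is a theory with second-order field equations and a shift-symmetric scalar $\phi$. The infinite tower can be resummed, which leads to regular cosmologies in 4d and regular black holes in 3d [9].

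Alkaç and Süer proved a c-theorem for the 3d theory up to cubic order [10]. Alkaç, Guajardo and Özşahin extended it to all orders and matched the UV value of their c-function with the on-shell action on $S^2$ [11]. Their theorem concerns flows with vanishing shift charge, on the branch where $\phi$ equals the warp factor up to a constant. A vector-tensor analogue at quadratic order in 3d has since appeared [12]. In higher dimensions, a-theorems are known for particular low-order Horndeski models [13,14].

These c-functions are bulk quantities. Casini and Huerta constructed a c-function from a boundary observable, the entanglement entropy of an interval [15]. Myers and Singh proved that its generalization to strips is monotonic in Einstein gravity. For Gauss-Bonnet gravity they found that the NEC alone does not establish monotonicity [16]. Related work on four-derivative theories includes [17].

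We obtain four results.

1. For every $d\ge2$ and arbitrary couplings, the function (3.13) is monotonic on every flow with zero shift charge, whatever branches the flow visits. For non-zero charge and a non-degenerate UV vacuum, the function (3.17) is monotonic. Both reduce to the c-function of [11] on the flows studied there.
2. For every even $d$, their value on a non-degenerate locked vacuum is the coefficient of the logarithmic divergence on $S^d$.
3. For $d=2$ and generic couplings, this coefficient satisfies $c_{\rm UV}\ge c_{\rm IR}$ on all flows between vacua if and only if (3.23) holds. The condition can fail already at cubic order.
4. Under the Legendre condition (4.3), the entropic c-function is monotonic on all locked flows if and only if (4.10) holds. The criterion is the same in every dimension and covers the Gauss-Bonnet theory of [16].

Section 2 shows in an example what happens away from the locked branch. Section 3 proves the first three results and Section 4 the fourth. Section 5 applies them to the resummed theories, and Section 6 lists what remains open.

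## 2 A simpler model

We use the conventions of [11], with $\ell_p=1$. The metric equations are $\Psi_{\mu\nu}=T_{\mu\nu}$, where $\Psi_{\mu\nu}=G_{\mu\nu}+\Lambda_0g_{\mu\nu}+\dots$. For the domain wall $\mathrm ds^2=\mathrm dr^2+e^{2A}\eta_{ij}\mathrm dx^i\mathrm dx^j$ we write

$$
H=\dot A,\qquad v=\dot\phi,\qquad \delta=H-v,\qquad F=T^r{}_r-T^t{}_t .\tag{2.1}
$$

A dot denotes $\mathrm d/\mathrm dr$, and a prime the derivative of a function with respect to its argument. The NEC is $F\ge0$.

Consider the 3d theory of [11] with $L=1$, $c_2=3$, $c_3=1$ and no higher couplings. The first integral of the scalar equation, Eq. (3.8) there, is

$$
e^{2A}\,v\,(1-v^2)\,(H-v)^2=\text{constant}.\tag{2.2}
$$

When the constant vanishes, the branches $v=0$ and $v=H$ are joined by $v=\pm1$. For $v=1$, Eqs. (3.4) and (3.5) of [11] give

$$
\Psi^r{}_r=\Lambda_0+1-2H^2,\qquad F=2\dot H .\tag{2.3}
$$

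As matter we take $\mathcal L_{\rm m}=-\frac12(\partial\chi)^2-V$, for which $F=\frac12\dot\chi^2$ and $T^r{}_r=\frac14\dot\chi^2-\frac12V$. With

$$
V=8\cos^2\chi+4(3+\sin\chi)^2-2-2\Lambda_0,
$$

an exact solution is

$$
H=3+\tanh 4r,\qquad \phi=r,\qquad \sin\chi=\tanh4r .\tag{2.4}
$$

Indeed, $\dot\chi=4\cos\chi$, and (2.3) and $\ddot\chi+2H\dot\chi=V'$ follow by substitution.

This smooth flow connects two AdS$_3$ vacua and obeys the NEC. We will show in Section 3.3 that the central charge defined by the sphere is $G_4/H$ at both ends, where $G_4=1+6v^2-v^4=6$. Therefore

$$
c_{\rm UV}=\tfrac32<3=c_{\rm IR}.\tag{2.5}
$$

The flow lies outside the sector treated in [11], so it does not contradict that work. It shows that the inequality proved there cannot hold for all flows and all couplings.

A monotonic function does exist: $c=8-2/H$ satisfies $\dot c=F/H^2$, and it agrees with the c-function of [11] at $H=1$, where the two branches meet. We now construct such a function in general.

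## 3 General proof

### 3.1 The reduced action

Let $(x)_j=x(x-1)\cdots(x-j+1)$. Following [6,7], we add $p$ flat dimensions, $\hat g=g+e^{2\phi}\mathrm dy_p^2$. Since $\mathcal L_n[\hat g]$ is a polynomial in $p$, we can define

$$
\mathcal L^{(n)}=\lim_{p\to0}\frac{d(d-1)}{(d+p)_{2n}}\,e^{p\phi}\mathcal L_n[\hat g].\tag{3.1}
$$

For $2n\le d$ this is an ordinary Lovelock term. For $2n>d+1$ the numerator vanishes at $p=0$ and the denominator has a simple zero, so the limit exists. The same holds for $2n=d+1$ once the Euler density $\mathcal L_n[g]$ is subtracted from $e^{p\phi}\mathcal L_n[\hat g]$. The action is

$$
I=\int \mathrm d^{d+1}x\sqrt{-g}\,\Big[R-2\Lambda_0+\sum_{n\ge2}c_nL^{2n-2}\mathcal L^{(n)}+\mathcal L_{\rm m}\Big],\tag{3.2}
$$

where the matter is arbitrary but does not couple to $\phi$.

With $b_1=1$ and $b_n=(-1)^{n-1}c_nL^{2n-2}$, we introduce

$$
\mathcal U(z)=\sum_{n\ge1}b_nz^n,\quad U(v)=\mathcal U(v^2),\quad P(v)=\mathcal U'(v^2),\quad G(v)=\sum_{n\ge1}\frac{n\,b_n}{3-2n}\,v^{2n-2}.\tag{3.3}
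$$

They satisfy $U'=2vP$ and $P=G-vG'$. The functions $P$ and $G$ are the effective coupling and the function $G_4$ of [11]. An infinite tower is assumed to converge near the origin and is continued analytically along the real axis. We work within the resulting domain.

Consider the ansatz

$$
\mathrm ds^2=N^2\mathrm dr^2+e^{2A}\mathrm d\Sigma_k^2,\qquad\phi=\phi(r),\tag{3.4}
$$

where $\Sigma_k$ is $d$-dimensional flat space ($k=0$) or the unit sphere ($k=1$). Set $\kappa=ke^{-2A}$, $H=\dot A/N$ and $v=\dot\phi/N$.

For integer $p$, the $rr$ component of the $n$-th Lovelock tensor is $-\frac12\bar{\mathcal L}_n$, where $\bar{\mathcal L}_n$ is (1.1) with all indices tangent to a surface of constant $r$. These curvature components are diagonal, so

$$
\bar{\mathcal L}_n=\sum K_{a_1b_1}\cdots K_{a_nb_n},\qquad K_{ab}=\kappa\,\epsilon_a\epsilon_b-(v+\epsilon_a\delta)(v+\epsilon_b\delta).\tag{3.5}
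$$

The sum runs over ordered $2n$-tuples of distinct tangent directions. Here $\epsilon_a=1$ along $\Sigma_k$ and $\epsilon_a=0$ along the extra dimensions.

Give $\delta$ weight one and $\kappa$ weight two. When the product in (3.5) is expanded, a monomial of weight $j$ carries $j$ distinct factors $\epsilon_a$. The sum over tuples therefore multiplies it by $(d)_j\,(d+p-j)_{2n-j}$. After division by $(d+p)_{2n}$, this factor becomes

$$
\frac{(d)_j}{(d+p)_j}\ \xrightarrow{\ p\to0\ }\ \begin{cases}1,& j\le d,\\ 0,& j>d.\end{cases}\tag{3.6}
$$

If every $\epsilon_a$ is set to one, the product is $(\kappa-H^2)^n$. Let $[f]_d$ denote the expansion of $f(v+\delta,\kappa)$ truncated after weight $d$. Summing over $n$, we obtain

$$
\Psi^r{}_r=\Lambda_0+\tfrac12d(d-1)E,\qquad E=\big[\,\mathcal U(H^2-\kappa)\,\big]_d .\tag{3.7}
$$

With its boundary term, the Lovelock action contains only first radial derivatives and is even in them [18]. Hence

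$$
I_{\rm red}=\int \mathrm dr\,Ne^{dA}\big[d(d-1)W(H,v,\kappa)-2\Lambda_0\big].
$$

Varying $N$ gives $E=HW_H+vW_v-W$, where subscripts denote partial derivatives. The operator $H\partial_H+v\partial_v-1$ preserves the weight and is invertible on monomials of even degree in $(H,v)$. It follows that

$$
W=[W_0]_d,\qquad W_0(H,\kappa)=2H\int_0^H\mathcal U'(u^2-\kappa)\,\mathrm du-\mathcal U(H^2-\kappa),\tag{3.8}
$$

because $W_0$ is even in $H$ and $(H\partial_H-1)W_0=\mathcal U(H^2-\kappa)$. For flat slices, $W$ is thus the degree-$d$ Taylor polynomial of $W_0(H,0)$ about $H=v$.

For $d=2$ these formulas give

$$
E=U(v)+U'(v)\delta+\tfrac12U''(v)\delta^2-\kappa P(v),\qquad W_v=P'(v)\delta^2+\kappa G'(v),\qquad W_\kappa=G(v).\tag{3.9}
$$

They reproduce Eqs. (3.5), (3.8), (3.17) and (3.18) of [11]. Our results for $d=2$ therefore apply to the Lagrangian used there.

### 3.2 Flows and the c-function

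We now set $k=0$, and $N=1$ after varying. A *flow* is a twice continuously differentiable solution with $H>0$ and $F\ge0$. The equations for $\phi$ and $A$, combined with the constraint, are

$$
e^{dA}W_v=\lambda,\qquad F=\frac{d-1}{2}\Big(d\,v\,W_v-\frac{\mathrm dW_H}{\mathrm dr}\Big),\tag{3.10}
$$

where the constant $\lambda$ is the shift charge.

The derivative of a Taylor polynomial with respect to its base point telescopes to a single term. Since $\partial_H^2W_0=2P(H)$, we have

$$
W_v=\frac{2}{d!}P^{(d-1)}(v)\,\delta^d,\qquad W_{HH}=2Q,\qquad Q(H,v)\equiv\sum_{j=0}^{d-2}\frac{P^{(j)}(v)}{j!}\,\delta^j .\tag{3.11}
$$

A vacuum has constant $H$ and $v$, so it satisfies $W_v=0$. It lies either on the *locked* branch $v=H$, or on a *frozen* branch $v=v_0$ with $P^{(d-1)}(v_0)=0$. If $P^{(d-1)}$ vanishes identically, the scalar is absent and the theory is ordinary Lovelock gravity.

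**Zero charge.** For $\lambda=0$, both $W_v$ and $W_{Hv}\propto P^{(d-1)}(v)\delta^{d-1}$ vanish along the flow. Eq. (3.10) becomes

$$
F=-(d-1)\,Q(H,v)\,\dot H .\tag{3.12}
$$

We define

$$
c(H,v)=(d-1)\int_H^\infty\frac{Q(u,v)}{u^d}\,\mathrm du-B(v),\qquad B'(v)=\frac{P^{(d-1)}(v)}{(d-2)!\;v}.\tag{3.13}
$$

The integral converges because $Q$ has degree at most $d-2$ in $u$. The function $B$ is obtained by integrating its series term by term, with no added constant. It contains a term $\log|Lv|$ only if $P^{(d-1)}(0)\neq0$, and in that case a flow with $\lambda=0$ never reaches $v=0$.

We use

$$
\partial_vQ(u,v)=\frac{P^{(d-1)}(v)}{(d-2)!}(u-v)^{d-2},\qquad (d-1)\int_H^\infty\frac{(u-v)^{d-2}}{u^d}\,\mathrm du=\frac{1-(\delta/H)^{d-1}}{v},
$$

to find

$$
\partial_Hc=-\frac{(d-1)Q}{H^d},\qquad \partial_vc=-B'(v)\Big(\frac{\delta}{H}\Big)^{d-1}.\tag{3.14}
$$

The product $\dot v\,\partial_vc$ vanishes everywhere. This is immediate where $\delta=0$, and also if $P^{(d-1)}\equiv0$. Otherwise, on the open set where $\delta\ne0$, the continuous function $v$ takes values among the isolated zeros of $P^{(d-1)}$, so $\dot v=0$. Thus, **on every flow with $\lambda=0$, for all $d\ge2$ and all couplings,**

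$$
\dot c=\frac{F}{H^d}\ge0 .\tag{3.15}
$$

For $d=2$ the function is $c=P(v)/H+G'(v)$. It equals $1/H$ at $v=0$, the c-function $G(H)/H$ of [11] at $v=H$, and $8-2/H$ in the example of Section 2.

On the locked branch we write $a(H)=c(H,H)$. Eq. (3.14) gives $a'=-(d-1)P/H^d$. Each order in the couplings is homogeneous in $H$, so

$$
a(H)=\sum_{n\ge1}\frac{(d-1)\,n\,b_n}{d+1-2n}\,H^{2n-1-d}.\tag{3.16}
$$

For odd $d$, the term with $2n=d+1$ is replaced by $-(d-1)nb_n\log(LH)$ plus a constant.

If a flow tends to a vacuum as $r\to-\infty$, then $e^{dA}W_v\to0$ and $\lambda=0$. Every flow between two locked vacua therefore obeys $a(H_{\rm UV})\ge a(H_{\rm IR})$, with no assumption on the scalar in between.

**Non-zero charge.** For any $\lambda$, Eq. (3.10) implies

$$
\dot E=H\frac{\mathrm dW_H}{\mathrm dr}+v\frac{\mathrm dW_v}{\mathrm dr}=-\frac{2HF}{d-1}\le0,
$$

which is the conservation law of the matter.

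Suppose that the flow tends to a vacuum with $Q\ne0$ as $r\to\infty$. Let $\bar E(u)$ and $\bar c(u)$ be the values of $E$ and $c$ at $H=u$ on a branch through this vacuum. On either type of branch,

$$
\bar E'=2uQ,\qquad \bar c\,'=-(d-1)Q/u^d .
$$

Thus $\bar E$ is invertible on the largest interval of positive $u$ around $H_{\rm UV}$ on which $Q\neq0$. We define an effective expansion rate $\mathcal H(r)$ in this interval and a c-function by

$$
\bar E(\mathcal H)=E(H,v),\qquad \tilde c=\bar c(\mathcal H).\tag{3.17}
$$

The chain rule then gives, **for every value of the charge,**

$$
\dot{\tilde c}=-\frac{d-1}{2\mathcal H^{d+1}}\,\dot E=\frac{HF}{\mathcal H^{d+1}}\ge0 .\tag{3.18}
$$

If $E$ leaves the range of $\bar E$ towards the IR, it never returns, and we continue $\tilde c$ by its limiting value. That value is finite unless $\mathcal H\to0$. This would require $Q<0$ down to $u=0$, which is impossible on the locked branch because $P(0)=1$. For a locked UV vacuum the prescription is simply $U(\mathcal H)=E$ and $\tilde c=a(\mathcal H)$.

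This extension is locally unique. Near a locked vacuum with $PP^{(d-1)}\neq0$, we can use $(E,\delta)$ as coordinates. Through each nearby point passes a flow with $F=0$. Along it $E$ is constant and, by (3.10) and (3.11), $\delta$ decays as $e^{-A}$. Hence any continuous function of $(H,v)$ that is constant on flows with $F=0$, and equals $a$ on the locked branch, coincides with $a(\mathcal H)$ there.

### 3.3 Central charge from the on-shell action

We take $k=1$ and even $d$, and absorb the vacuum energy of the matter into $\Lambda_0$. The equations are $d(d-1)E=-2\Lambda_0$ and $e^{dA}W_v=\lambda$. With $\Omega_d$ the volume of the unit sphere, the Euclidean on-shell action is

$$
I_E=-d(d-1)\,\Omega_d\int^{A_c}\mathrm dA\;e^{dA}\,\frac{W+E}{H}.\tag{3.19}
$$

The logarithmic divergence is the term linear in the cut-off $A_c$.

**Locked vacua.** Suppose that $H$ and $v$ tend to $H_*$, with $P(H_*)P^{(d-1)}(H_*)\neq0$. By the telescoping used in (3.11), $W_v$ contains only terms of weight exactly $d$:

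$$
\lambda=e^{dA}W_v=\sum_{m=0}^{d/2}\beta_m(v)\,(e^A\delta)^{d-2m},\qquad \beta_0=\frac{2}{d!}P^{(d-1)}(v).
$$

The coefficients $\beta_m$ are analytic and the leading one has a non-zero limit, so $e^A\delta$ is bounded.

The terms dropped in the truncations (3.7) and (3.8) are then $O(e^{-(d+1)A})$. The constraint gives $H^2=H_*^2+\kappa+O(e^{-(d+1)A})$. Since $W_0+\mathcal U=H\partial_HW_0$, the action becomes

$$
I_E=-2d(d-1)\Omega_d\int^{A_c}\mathrm dA\,e^{dA}\,Y+\text{finite},\qquad Y=\int_0^{\sqrt{H_*^2+\kappa}}\mathcal U'(u^2-\kappa)\,\mathrm du .\tag{3.20}
$$

We need the coefficient $Y_{d/2}$ of $\kappa^{d/2}$ in $Y$. From $\partial Y/\partial H_*=P(H_*)(1+\kappa/H_*^2)^{-1/2}$,

$$
\frac{\partial Y_{d/2}}{\partial H_*}=\binom{-1/2}{d/2}\frac{P(H_*)}{H_*^d}=-\binom{-1/2}{d/2}\frac{a'(H_*)}{d-1}.
$$

The coefficients of $b_n$ in $Y_{d/2}$ and in $a$ are homogeneous of degree $2n-1-d\neq0$, so there is no constant of integration. We conclude that, **for every even $d$ and any $\lambda$,**

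$$
I_{\log}=2d\,\Omega_d\binom{-1/2}{d/2}\,a(H_*)\,A_c .\tag{3.21}
$$

The prefactor does not depend on the couplings. With the normalization fixed by Einstein gravity, the central charge is therefore $c_\infty=a(H_*)$. For $d=2$ we recover the result $I_{\log}=-8\pi\,a\,A_c$ of [11].

The boundary term included in $I_{\rm red}$ does not affect (3.21). It is $e^{dA}$ times an analytic function of $(H,v,\kappa)$. The fields solve analytic equations in $e^{-A}$ and have Puiseux expansions, so this term contains no logarithm.

**Frozen vacua in 3d.** Let $d=2$, and assume that $PP''\neq0$ at every non-zero critical point $v_0$ of $P$. This is what we mean by generic couplings.

At a frozen vacuum with $v_0\ne0$ and $\delta\neq0$, the Jacobian of $(E,W_v)$ with respect to $(H,v)$ is $2HPP''\delta^2\neq0$. The solution on $S^2$ is therefore a power series in $\kappa=e^{-2A}$. Let $\Delta$ denote the change from the vacuum value to first order in $\kappa$. The constraint gives

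$$
0=\Delta E=H\,\Delta W_H+v\,\Delta W_v-\kappa W_\kappa .
$$

Since $W_v=0$ on the vacuum, the last factor in (3.19) changes by

$$
\Delta\Big(W_H+\frac vH W_v\Big)=\frac{\kappa W_\kappa}{H}.
$$

Using (3.9), we find $I_{\log}=-8\pi c_\infty A_c$ with

$$
c_\infty=\frac{G(v)}{H}.\tag{3.22}
$$

The same expression gives the central charges of the locked vacuum and of the Einstein vacuum $v=0$, so we use it for every vacuum.

Now evaluate (3.22) along a flow between vacua, which has $\lambda=0$. There are three cases.

- Where $\delta\neq0$, we have $v=v_0$, and (3.12) gives $\dot c_\infty=G(v_0)F/[P(v_0)H^2]$.
- Where $\delta=\dot\delta=0$, the identity $c_\infty=c-G'(v)\,\delta/H$ gives $\dot c_\infty=\dot c\ge0$.
- The remaining zeros of $\delta$ are isolated, and $\dot c_\infty$ is continuous there.

Hence $c_\infty$ is non-decreasing in $r$ if

$$
P(v_0)\,G(v_0)\ge0\quad\text{whenever}\quad P'(v_0)=0 .\tag{3.23}
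$$

Conversely, suppose that (3.23) fails at some $v_0$. Take $v=v_0$, and let $H$ interpolate between two positive constants with $P(v_0)\dot H<0$. Eqs. (3.7) and (3.12) then define a conserved stress tensor obeying the NEC, while $\dot c_\infty<0$. Therefore **$c_{\rm UV}\ge c_{\rm IR}$ holds on all flows between vacua if and only if (3.23) holds.** In Section 2, $P(1)=-2$ and $G(1)=6$.

## 4 Entanglement entropy

### 4.1 The functional and its minimum

For a Lagrangian $\sum\alpha_n\mathcal L_n/(16\pi G_N)$, the holographic entanglement entropy is computed with the Jacobson-Myers functional [19]. This is the integral of $\sum n\alpha_n\mathcal L_{n-1}/(4G_N)$ over the surface, evaluated on the induced metric and completed by its boundary term. We adopt this prescription and regularize it by the limit (3.1).

Consider a locked flow and a strip of width $l$ in the direction $x$. We minimize over static surfaces that are invariant along the strip. Each is a curve in the $(r,x)$ plane, with line element $\mathrm d\sigma^2=\mathrm dr^2+e^{2A}\mathrm dx^2$.

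The induced metric is $\mathrm d\sigma^2+e^{2A}\mathrm dy^2_{d+p-2}$, which is again of the type treated in Section 3.1. With $w=|\mathrm dA/\mathrm d\sigma|$, Eq. (3.5) gives $\bar{\mathcal L}_{n-1}=(d+p-2)_{2n-2}(-w^2)^{n-1}$. The first-order form of $\mathcal L_{n-1}$ follows by inverting $1-w\partial_w$, which divides this by $3-2n$. We multiply by $n\alpha_n$, with $\alpha_n=d(d-1)c_nL^{2n-2}/(d+p)_{2n}$, and let $p\to0$. The entropy per unit transverse volume is then $\mathcal S/(4G_N)$, where

$$
\mathcal S=\int\mathrm d\sigma\;e^{(d-2)A}\,G(w).\tag{4.1}
$$

At quadratic order this agrees with Eq. (3.7) of [16], and for $d=2$ with the Horndeski functional of [20]. The entropic c-function [15,16] is

$$
C(l)=l^{d-1}\,\frac{\mathrm d\mathcal S_{\min}}{\mathrm dl}.\tag{4.2}
$$

Fix an upper bound $H_m$. We consider locked flows that are defined for all $r$ and have $0<H_{\rm UV}\le H\le H_m$. We assume

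$$
P(w)>0,\qquad M(w,H_m)>0\qquad\text{for }0\le w\le H_m,\tag{4.3}
$$

where $M(w,H)=P(w)-(H^2-w^2)P'(w)/w$. As we will see, this is the strict Legendre condition for (4.1). Its quadratic-order form appears in [21]. Since $M$ is linear in $H^2$ and $M(w,w)=P(w)$, it implies $M(w,H)>0$ for all $w\le H\le H_m$. By (3.12), the NEC is now equivalent to $\mathrm dH/\mathrm dA\le0$.

Introduce the slope $\xi=e^A|\mathrm dx/\mathrm dA|$. Then

$$
\mathcal S=\int|\mathrm dA|\,e^{(d-2)A}f(\xi,H),\qquad f=\frac{G(w)}{w},\qquad w=(\xi^2+H^{-2})^{-1/2}.
$$

Using $(G/w)'=-P/w^2$ and $U'=2wP$, we obtain

$$
f_\xi=\xi\,wP(w),\qquad f_{\xi\xi}=\frac{w^3}{H^2}\,M,\qquad f_{\xi H}=\frac{\xi w^3}{2H^3}\,U''(w).\tag{4.4}
$$

Thus $f$ is strictly convex in $\xi$, and $f_\xi$ increases from $0$ to $1$. For $0\le s<1$, let $\xi(s,H)$ be the unique solution of $f_\xi=s$. Implicit differentiation gives

$$
\partial_H\xi=-\frac{U''(w)}{2HM}\,\xi .\tag{4.5}
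$$

The Legendre transform $\psi(s,H)=\inf_{\xi\ge0}(f-s\xi)$ satisfies $\partial_s\psi=-\xi$ and $\psi(0,H)=G(H)/H$. It also satisfies $\psi(1,H)=\lim_{\xi\to\infty}(f-\xi)=0$. Therefore

$$
\psi\ge0,\qquad\int_0^1\xi(s,H)\,\mathrm ds=\frac{G(H)}{H}.\tag{4.6}
$$

Several extremal curves can have the same width [16], so we need the global minimum. Take any curve whose lowest value of $A$ is $A_*$, and put $s=e^{(d-1)(A_*-A)}\le1$. The inequality $f\ge s\xi+\psi$ reads

$$
e^{(d-2)A}G(w)\,\mathrm d\sigma\ \ge\ e^{(d-1)A_*}|\mathrm dx|+e^{(d-2)A}\psi\,|\mathrm dA|,
$$

and it also holds where $\mathrm dA=0$. The curve crosses each level above $A_*$ at least twice, and $\psi\ge0$. Hence

$$
\mathcal S\ge\Phi(A_*,l)\equiv e^{(d-1)A_*}\,l+2\int_{A_*}^{A_c}e^{(d-2)A}\psi(s,H)\,\mathrm dA .\tag{4.7}
$$

Equality holds for the symmetric curve with slope $\xi(s,H)$, provided its width $2\int_{A_*}^{A_c}e^{-A}\xi\,\mathrm dA$ equals $l$. As the cut-off is removed, this width tends to $e^{-A_*}\gamma(A_*)$, where

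$$
\gamma(A_*)=2\int_0^\infty\mathrm d\tau\;e^{-\tau}\,\xi\big(e^{-(d-1)\tau},H(A_*+\tau)\big).
$$

By (4.5), $\partial_H\log\xi$ is bounded. Together with (4.6), this shows that $\gamma$ lies between two positive constants.

Differentiating (4.7) and using $\psi(1,H)=0$, we find

$$
\partial_{A_*}\Phi=(d-1)\,e^{(d-1)A_*}\big[\,l-e^{-A_*}\gamma(A_*)\big].
$$

The divergence of $\Phi$ is thus an additive constant. The bracket is negative as $A_*\to-\infty$ and positive as $A_*\to+\infty$. So $\Phi$ attains its minimum at a point $A_*(l)$ where the width equals $l$, and there the bound (4.7) is saturated. This proves

$$
\mathcal S_{\min}(l)=\min_{A_*}\Phi(A_*,l).
$$

Being a minimum of affine functions of $l$, $\mathcal S_{\min}$ is concave, with slope $e^{(d-1)A_*(l)}$. Consequently

$$
C(l)=\gamma\big(A_*(l)\big)^{d-1},\qquad A_*(l)\ \text{non-increasing}.\tag{4.8}
$$

At a phase transition $A_*(l)$ jumps, and (4.8) holds for both one-sided derivatives.

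### 4.2 Monotonicity

From (4.5),

$$
\gamma'(A_*)=\int_0^\infty\mathrm d\tau\;e^{-\tau}\,\frac{\xi}{HM}\,\Big(-\frac{\mathrm dH}{\mathrm dA}\Big)\,U''(w).\tag{4.9}
$$

Every factor other than $U''$ is non-negative. By (4.8), $C(l)$ is therefore non-increasing if

$$
U''(w)\ge0\qquad\text{for }0\le w\le H_m .\tag{4.10}
$$

For the converse, suppose that (4.10) fails. By continuity we can choose $0<w_0<H_0<H_m$ with $U''(w_0)<0$. Let $s_0\in(0,1)$ be the value of $f_\xi$ at $(w_0,H_0)$. Take $H(A)=H_0+\varepsilon\,\eta(A)$, where $\eta$ falls smoothly from $1$ to $0$ in a short interval around $A=0$. Through (3.7) and (3.12), this defines a locked flow obeying the NEC.

At $A_*=(\log s_0)/(d-1)$, the integrand of (4.9) is supported where $w$ is close to $w_0$. Hence $\gamma'<0$ there, if the interval is short and $\varepsilon$ is small.

With the interval fixed, $\gamma'/\gamma=O(\varepsilon)$ uniformly in $A_*$. For small $\varepsilon$ the width $e^{-A_*}\gamma$ is then strictly decreasing, so each $A_*$ is the global minimum for its own width. It follows that $C(l)$ increases over a range of $l$.

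We have shown that, **under (4.3) and for every $d\ge2$, $C(l)$ is non-increasing on all locked flows with $H\le H_m$ if and only if $U$ is convex on $[0,H_m]$.**

For $d=2$, Eq. (4.6) gives $\gamma=2G(H)/H$ on a vacuum. By dominated convergence,

$$
C(l)\to2a(H_{\rm UV})\quad(l\to0),\qquad C(l)\to2a(H_{\rm IR})\quad(l\to\infty).\tag{4.11}
$$

Restoring $\ell_p=2G_N/3$, the Casini-Huerta function $3C/(4G_N)$ interpolates exactly between the central charges of [11]. The ordering of these endpoints requires only $2HP(H)=\int_0^HU''\,\mathrm dw>0$. Monotonicity in between requires $U''\ge0$ pointwise.

## 5 Resummation

### 5.1 Examples

The functions (3.3) do not depend on $d$, so the five choices of couplings studied in [11] can be treated in all dimensions at once. Set $x=L^2w^2$ and $y=L^2H_m^2$. Then $\frac12U''=P+2x\,\partial_xP$ and $M=P-2(y-x)\,\partial_xP$. The table lists the results, together with those for Gauss-Bonnet gravity.

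| Couplings | $P$ | $\frac12U''$ | (4.3) holds for | (4.10) holds for |
|---|---|---|---|---|
| $c_2$ only | $1-2c_2x$ | $1-6c_2x$ | $-\frac14<c_2y<\frac12$ | $c_2y\le\frac16$ |
| $c_n=1$ | $\frac1{(1+x)^2}$ | $\frac{1-3x}{(1+x)^3}$ | all $y$ | $y\le\frac13$ |
| $c_n=q^{-n}$, $q\ge1$ | $1-\frac1q+\frac q{(q+x)^2}$ | $1-\frac1q+\frac{q(q-3x)}{(q+x)^3}$ | all $y$ | all $y$ iff $q\ge\frac54$ |
| $c_n=\frac1n$ | $\frac1{1+x}$ | $\frac{1-x}{(1+x)^2}$ | all $y$ | $y\le1$ |
| $c_n=\frac{1-(-1)^n}{2n}$ | $\frac1{1-x^2}$ | $\frac{1+3x^2}{(1-x^2)^2}$ | $y<\frac{\sqrt3}2$ | $y<1$ |
| $c_{2m+1}=4^{-m}\binom{2m}{m}$, $c_{2m}=0$ | $\frac1{(1-x^2)^{3/2}}$ | $\frac{1+5x^2}{(1-x^2)^{5/2}}$ | $y<\frac{\sqrt5}3$ | $y<1$ |

In the third row, $\frac12U''$ takes its minimum $1-5/(4q)$ at $x=q$. In the last two rows, $M$ has the sign of $3x^2-4xy+1$ and of $5x^2-6xy+1$, respectively.

The local c-functions can also be resummed. For $c_n=1/n$,

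$$
a(H)=\begin{cases}H^{-1}+L\arctan LH,& d=2,\\[2pt] H^{-2}+L^2\log\dfrac{L^2H^2}{1+L^2H^2}+\text{const},& d=3,\\[6pt] H^{-3}-3L^2H^{-1}-3L^3\arctan LH,& d=4.\end{cases}\tag{5.1}
$$

For a charged flow with a locked UV vacuum, $H$ is replaced by $\mathcal H=L^{-1}(e^{L^2E}-1)^{1/2}$.

### 5.2 Comments

In every row of the table, $P$ is strictly monotonic in $x$ (for $c_2\neq0$ in the first). For $d=2$ the only frozen branch is then $v=0$, and (3.23) holds. In these theories $c_{\rm UV}\ge c_{\rm IR}$ on every flow between vacua.

The entropic condition is more restrictive. The choices $c_n=1$ and $c_n=1/n$ pass the tests of [11] at every AdS radius. Yet they admit flows with a non-monotonic $C(l)$ as soon as radii $\ell=1/H$ smaller than $\sqrt3L$ and $L$, respectively, are allowed. For $d=2$, the theorem of [15] implies that (4.1) on such a flow cannot be the vacuum entropy of a unitary Lorentz-invariant field theory. Among the infinite towers in the table, only $c_n=q^{-n}$ with $q\ge5/4$ meets both conditions at every radius.

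The first row determines when the c-function of [16] is monotonic in Gauss-Bonnet gravity. In the notation used there, taking $H_m=H_{\rm IR}$ gives $c_2y=\lambda_{\rm GB}f_\infty$ at the IR fixed point. For $d=4$, the causality bounds in Eq. (2.15) of [16] read $-\frac16\le\lambda_{\rm GB}f_\infty\le\frac1{10}$. This interval lies inside $(-\frac14,\frac16]$. In five-dimensional Gauss-Bonnet gravity, the strip c-function is thus monotonic on every flow whose IR fixed point obeys these bounds.

## 6 Discussion and outlook

The regularization acts on the Lovelock minisuperspace by truncating a Taylor series at order $d$. This fixes the branches of the scalar equation and gives c-functions in every dimension. It also explains why the scalar does not affect the logarithm on a locked vacuum: the first omitted term has weight $d+1$. The theorem of [11] is the case $d=2$, $\lambda=0$, $v=H$.

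Several questions remain open. For odd $d$ we have not identified $a(H)$ with a boundary quantity, although the strip entropy provides a monotonic observable whenever (4.3) and (4.10) hold. We computed the central charge of frozen vacua only for $d=2$. The entropic theorem takes the Jacobson-Myers prescription as input, and it does not cover charged flows, frozen flows or functionals that violate (4.3). Finally, none of our arguments addresses the stability of the solutions. It would be useful to know whether a well-behaved spectrum of fluctuations implies (3.23) or (4.10).
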